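# A Short Proof that Coverability for Nets with Nested Coloured Tokens is Tower-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nets with nested coloured tokens (NNCT) extend Petri nets with tokens that collect coloured tokens and later eject them. Kochems and Ong introduced these nets to analyse asynchronously communicating pushdown systems (ACPS) with shaped stacks, and proved that coverability is Tower-complete for both models. We give a short, self-contained proof. For the upper bound we show that capping all counts at a suitable threshold preserves coverability and leaves an ordinary Petri net. For the lower bound we give a five-line program that repeats its argument exactly a tower of times. It needs no arrays and no equality tests, because convexity of $2^x$ makes every inexact step irrecoverable. Two direct translations carry the result over to shaped ACPS.

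## I. Introduction

Safety verification for recursive programs that exchange asynchronous messages is undecidable in general. If a process may receive only when its stack is empty, the problem is equivalent to Petri net coverability [6]. The *shaped stack* constraint of Kochems and Ong [8] is more liberal: a process may receive at any stack height, as long as only boundedly many of its pending calls can block. They determined the cost of this freedom by way of a new class of nets.

**Theorem 1** (Kochems and Ong [9]).

*(a) Coverability for NNCT is Tower-complete. Hardness holds for total-transfer nets and simple queries, and extends to boundedness and termination.*

*(b) Coverability for ACPS with shaped stacks is Tower-complete.*

The original proof is long. Its upper bound shortens a run up to an intermediate configuration, which must first be made small by tracing and deleting individual tokens. Its lower bound implements counters, arrays and equality tests by mutual recursion. Is this machinery needed? We show that it is not.

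*Contributions.*

(i) We prove the upper bound of (a) from one simulation lemma and one induction, in which the target never changes (Section IV). The resulting bound on covering runs implies the one in [9].

(ii) We prove the lower bound of (a) with a single loop construct, verified by a single inequality (Section V).

(iii) We derive (b) from (a) directly, without the partially commutative grammars and the second semantics used in [8], [9]. Hardness already holds for 1-shaped stacks.

No lemma of [8] or [9] is used. Part (a) relies on Rackoff's bound for Petri nets, which we reprove, and on the usual simulation of Turing machines by counter machines. Part (b) also uses Parikh's theorem. A reader interested only in (a) may skip Section II and Appendix A.

*Notation.* Let $\exp_0(x)=x$, $\exp_{h+1}(x)=2^{\exp_h(x)}$ and $T_h=\exp_h(1)$. We write $\log^* x$ for the least $h$ with $T_h\ge x$. Tower is the class of problems decidable in time $T_{f(n)}$ for some elementary function $f$, and hardness refers to elementary many-one reductions [16]. The length of a run is its number of steps.

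## II. Pushdown Processes with Shaped Stacks

The shape constraint is defined in [9] for systems in normal form, so we work with those. Since channels are unordered, we treat the name of a channel as part of the message.

**Definition 1.** An *ACPS* has finitely many stack symbols, messages and rules. A rule is $X\to YZ$ or $X\xrightarrow{\lambda}\varepsilon$, where the effect $\lambda$ is nothing, a send $!\mu$, a receive $?\mu$, or a spawn $\nu Y$. A configuration consists of a finite multiset of stacks, called *processes*, and a finite multiset of messages. A step rewrites the top (leftmost) symbol of one stack. A send adds a message, a receive removes one that must be present, and a spawn adds the stack $Y$.

A stack $\beta'$ *covers* $\beta$ if $\beta$ is empty, or if they have the same top symbol and the rest of $\beta$ is a scattered subword of the rest of $\beta'$. One configuration covers another if it contains the other's messages and covers its stacks with distinct stacks. *Coverability* asks whether some configuration reachable from $s_0$ covers $s_{\rm cov}$.

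A symbol is *commutative* if it, and every symbol derivable from it, has no receive rule and can be rewritten to the empty stack. The system is *$K$-shaped* from $s_0$ if every reachable stack has at most $K$ non-commutative symbols below its top. In Theorem 1(b), $K$ is part of the input.

## III. Nets with Nested Coloured Tokens

**Definition 2.** An *NNCT* has finite sets $S$ of *simple places*, $C$ of *complex places* and $\Gamma$ of *colours*, a map $\zeta:\Gamma\to S$, and finitely many rules.

*Markings.* A *complex token* is a vector $m\in\mathbb N^\Gamma$, and it is *empty* if $m=0$. A configuration gives each simple place a number of simple tokens, and each complex place a finite multiset of complex tokens.

*Rules.* Every rule removes a fixed configuration $I$, which must be present, and adds a fixed configuration $O$. There are three kinds.

- (R1) A *simple rule* does nothing else. All complex tokens in its $I$ are empty.
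- (R2) A *complex rule* also picks a token $m$ in a place $p$ and moves it to a place $p'$ as $m+g$. Here $p$, $p'$ and $g\in\mathbb N^\Gamma$ are fixed.
- (R3) A *transfer rule* also picks a token $m$ in $p$ and moves it to $p'$. On the way, for each $\gamma\in\Delta$, it adds $m(\gamma)$ simple tokens to $\zeta(\gamma)$ and sets $m(\gamma)$ to zero. Here $p$, $p'$ and $\Delta\subseteq\Gamma$ are fixed, and $\zeta$ is injective on $\Delta$.

In (R2) and (R3), $I$ and $O$ contain only simple tokens. We write $s\to s'$ for a step.

*Order.* For complex tokens, $m\le m'$ means that $m$ and $m'$ have the same support and $m(\gamma)\le m'(\gamma)$ for all $\gamma$. For configurations, $s\le t$ means that $s(p)\le t(p)$ for all $p\in S$, and that in each complex place the tokens of $s$ can be matched injectively with tokens of $t$ that are at least as large.

A run is *covering* if it ends in a configuration $\ge s_{\rm cov}$. *Coverability* asks for a covering run from $s_0$. The query is *simple* if $s_0$ and $s_{\rm cov}$ contain no complex tokens. *Boundedness* asks whether finitely many configurations are reachable from $s_0$, and *termination* whether all runs from $s_0$ are finite. A net is *total-transfer* if $\Delta=\Gamma$ in every transfer rule.

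The next two propositions are proved in Appendix A.

**Proposition 1.** *Coverability for $K$-shaped ACPS reduces in elementary time to NNCT coverability. The number of simple places does not depend on $K$.*

**Proposition 2.** *Consider total-transfer NNCT whose simple rules remove no complex tokens and create only empty ones. Their simple coverability problem reduces in elementary time to coverability for 1-shaped ACPS.*

The nets of Section V have the form required by Proposition 2. Hence part (b) of Theorem 1 follows from Corollary 1 and the proof of Theorem 3 below.

## IV. Upper Bound: A Capped Rackoff Argument

Fix an NNCT and a target $s_{\rm cov}$, and put $d=|S|$, $c=|C|$ and $k=|\Gamma|$. Let $N\ge2$ bound the number of tokens in any one place of $s_{\rm cov}$ or of the input $I$ of a rule, and also the colour counts in $s_{\rm cov}$.

We allow a simple place to hold $\omega$ tokens, where $\omega\pm n=\omega$. The other simple places are called *finite*. The *entries* of a configuration are the contents of its simple places and the colour counts $m(\gamma)$ of its complex tokens. The number of complex tokens in a place is not an entry.

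For $1\le B\le\omega$, let $\lfloor s\rfloor_B$ be $s$ with every entry $x$ replaced by $\min(x,B)$. This preserves supports. Hence $\lfloor s\rfloor_B\le s$, and $s\le t$ implies $\lfloor s\rfloor_B\le\lfloor t\rfloor_B$.

**Lemma 1.** *Let $1\le B\le\omega$. If $s\to s'$ and $\lfloor s\rfloor_{B+N}\le t$, then $t\to t'$ for some $t'$ with $\lfloor s'\rfloor_B\le t'$.*

*Proof.* Match the complex tokens of $s$ with tokens of $t$ as the inequality provides. The rule fired at $s$ is enabled at $t$, since it needs at most $N$ tokens from a simple place, and empty tokens are matched with empty tokens. Fire it on the matched tokens, and extend the matching to any newly created tokens. Matched tokens still have equal supports.

Each entry of $s'$ has the form $x_1+\dots+x_j+\delta$, where the $x_q$ are entries of $s$ and $\delta\ge-N$ is determined by the rule. The corresponding entry of $t'$ is $y_1+\dots+y_j+\delta$, with $y_q\ge\min(x_q,B+N)$. If $y_q\ge x_q$ for all $q$, the second sum is at least the first. Otherwise some $y_q\ge B+N$, and the second sum is at least $B$. ∎

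The case $B=\omega$ is *monotonicity*: a run from $s$ can be imitated, step for step, from any $t\ge s$.

### A. The Capped Net

Fix $J\subseteq S$ and an integer $B\ge N$, and consider the configurations whose set of finite places is $J$. Let $\operatorname{cap}(s)$ be $s$ with every *finite* entry $x$ replaced by $\min(x,B)$, so that
$$\lfloor s\rfloor_B\le\operatorname{cap}(s)\le s .$$
The *capped net* has the configurations with $\operatorname{cap}(t)=t$. It has a step $t\Rightarrow\operatorname{cap}(t')$ whenever $t\to t'$.

The capped net is a Petri net in disguise, so the following form of Rackoff's bound [15] applies to it. A proof is in Appendix B.

**Lemma 2** (Rackoff). *Suppose that a Petri net has at most $D$ places, and that neither a transition nor the target requires more than $N$ tokens in one place. If the target is coverable from a marking, then it is coverable from that marking by a run of length $r$ with $N(r+1)\le(N+1)^{(D+1)!}$.*

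Define
$$F(B)=(N+1)^{(D+1)!},\qquad\text{where } D=(B+1)^d+c\,(B+1)^k .$$

**Lemma 3.** *If the capped net has a covering run from $\operatorname{cap}(s)$, then the NNCT has a covering run from $s$ of length $r$ with $N(r+1)\le F(B)$.*

*Proof.* We build a Petri net with at most $D$ places. There is a place for each vector in $\{0,\dots,B\}^J$, and a single token among these places records the contents of $J$. There is also a place for each pair in $C\times\{0,\dots,B\}^\Gamma$, which counts the complex tokens with that location and content.

A rule, the current vector, and the content of the picked token (if any) determine the effect of a $\Rightarrow$-step. So each admissible choice of these gives one Petri net transition, and it requires at most $N$ tokens in any place.

As target, take the last configuration of the given run, keeping only its vector and the complex tokens matched with those of $s_{\rm cov}$. This marking has at most $N$ tokens per place, and any configuration that contains it is $\ge s_{\rm cov}$. Lemma 2 now gives a covering $\Rightarrow$-run of the stated length. Capping only lowers configurations, so by monotonicity the NNCT can imitate this run from $s$. ∎

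### B. The Rackoff Recurrence

Put $B_0=N$ and $B_{i+1}=F(B_i)$.

**Proposition 3.** *If $s$ has at most $i$ finite places and has a covering run, then it has one of length $r$ with $N(r+1)\le B_{i+1}$.*

*Proof.* We use induction on $i$. Let $J$ be the set of finite places of $s$, let $B=B_i$, and let $s=s_0\to\dots\to s_n$ be a covering run. By Lemma 3 it suffices to find a covering run of the capped net from $\operatorname{cap}(s)$, of any length.

Call $s_j$ *small* if every place of $J$ holds fewer than $B$ tokens. A small $s_j$ differs from $\operatorname{cap}(s_j)$ only in non-zero colour counts, so the rule fired at $s_j$ can be fired at $\operatorname{cap}(s_j)$ on the corresponding tokens. A colour count $x$ is only ever kept, cleared, or added to some $y\ge0$, and
$$\min(x+y,B)=\min(\min(x,B)+y,B).$$
Therefore $\operatorname{cap}(s_j)\Rightarrow\operatorname{cap}(s_{j+1})$ whenever $s_j$ is small and $j<n$.

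If every $s_j$ is small, the capped net reaches $\operatorname{cap}(s_n)\ge\lfloor s_{\rm cov}\rfloor_B=s_{\rm cov}$, and we are done. This includes the base case $i=0$.

Otherwise let $s_j$ be the first configuration that is not small. The capped net reaches $t_0=\operatorname{cap}(s_j)$. Obtain $u_0$ from $s_j$ by putting $\omega$ in a place of $J$ that holds at least $B$ tokens. Then $\lfloor u_0\rfloor_B\le t_0$. By monotonicity $u_0$ has a covering run, and it has at most $i-1$ finite places. So the induction hypothesis gives a covering run $u_0\to\dots\to u_h$ with $B-hN\ge N$.

We follow this run in the capped net, constructing $t_0\Rightarrow\dots\Rightarrow t_h$ with
$$\lfloor u_q\rfloor_{B-qN}\le t_q .$$
Given $t_q$ with $q<h$, Lemma 1 yields $t_q\to t$ with $\lfloor u_{q+1}\rfloor_{B-(q+1)N}\le t$. The left side has no entry above $B$, so it is also below $t_{q+1}=\operatorname{cap}(t)$. Finally,
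$$t_h\ge\lfloor u_h\rfloor_{B-hN}\ge\lfloor s_{\rm cov}\rfloor_{B-hN}=s_{\rm cov}. \qquad ∎$$

Since $F$ is doubly exponential in a polynomial, each simple place costs two exponentials. Appendix B verifies that $B_{d+1}$ is at most the following bound.

**Theorem 2.** *If $s_{\rm cov}$ is coverable from $s_0$, then it is coverable by a run of length less than $\exp_{2d+3}\bigl(4(c+d+k+1)N\bigr)$.*

**Corollary 1.** *NNCT coverability is in Tower. Inputs of size $n$ can be decided in space $T_{2d+\log^* n+O(1)}$.*

*Proof.* Guess a run within the bound of Theorem 2. Each step adds at most $2^{O(n)}$ tokens, so space polynomial in that bound and in $2^n$ suffices. Apply Savitch's theorem. ∎

## V. A Lower Bound

We describe nets by nondeterministic programs. Commands are combined by sequencing, by choice (`or`), and by `loop`, which repeats its body any number of times, possibly zero. A program becomes a net with one rule per command and one simple place per control location. A single control token moves through these places.

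The commands `x += j` and `x -= j` add and remove $j$ tokens in a simple place $x$. The second one blocks if too few are present.

Each *level* $i\ge1$ has its own simple places $x,y,a,b$, its own complex places $w,p$, and its own colours $a,b$. The map $\zeta$ sends each colour to the simple place of the same name. The commands of a level are the updates of its simple places and the following four.

- `new` creates an empty complex token in $w$.
- `inject a` (or `inject b`) adds one token of that colour to a token in $w$.
- `store` moves a token from $w$ to $p$.
- `open` applies a total transfer to a token in $p$, and sends the emptied token to a sink.

No rule reads the sink, so we ignore its contents. Tokens in $w$ and $p$ carry only the colours of their own level. Hence commands of different levels act on disjoint places.

For a program `P` we now define a program `rep_n{P}`. Let `rep_0{P}` be `P`. Let `rep_(i+1){P}` be the following, where all displayed commands belong to level $i+1$.

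```
1  x += 1
2  rep_i{ loop{x -= 1; y += 2}; loop{y -= 1; x += 1} }
3  loop{ x -= 1; P; new; rep_i{inject b}; store }
4  loop{ open; open; b -= 2; a += 2; new;
         rep_i{ {a -= 2; inject a} or {b -= 2; inject b} }; store }
5  open; rep_i{a -= 1}
```

Lines 1–3 run `P` at most $T_{i+1}$ times and store one coin for each execution. Lines 4–5 can be passed only if there are at least $T_{i+1}$ coins.

**Lemma 4.** *Let `P` contain no command of level $\le n$, and start with all places of levels $\le n$ empty.*

*(i) `rep_n{P}` can finish in exactly the same configurations as $T_n$ consecutive copies of `P`. In particular, it leaves the levels $\le n$ empty.*

*(ii) If `P` never runs forever, then neither does `rep_n{P}`.*

*Proof.* The case $n=0$ is trivial. Let $n=i+1$ and $T=T_i$. The four bodies passed to `rep_i` use only commands of level $i+1$. By induction, each of these calls therefore acts as $T$ copies of its body and leaves the lower levels empty. The executions of `P` do not interact with the rest of the program.

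A *coin of rank $r$* is a complex token with $r$ tokens of colour $a$ and $T-r$ tokens of colour $b$, where $0\le r\le T$. Its *value* is $2^r$. Consider a run that finishes.

*Lines 1–3.* Each round of line 2 at most doubles $x+y$. Suppose that line 3 makes $h$ iterations. Then `P` has been executed $h$ times, $p$ holds $h$ coins of rank 0, and
$$x+y+h\le2^T.\tag{1}$$

*Line 4.* Suppose that an iteration starts with $a=b=0$, with $w$ empty, and with only coins in $p$. This is true of the first iteration. Let the two opened coins have ranks $r$ and $r'$. On entering `rep_i` we have $a=r+r'+2$ and $a+b=2T$. The $T$ rounds remove $2T$ tokens, so they leave $a=b=0$. They inject $T$ tokens, of which $(r+r')/2+1$ have colour $a$. The stored token is thus a coin, and our supposition holds again. By the inequality of arithmetic and geometric means, the value of this coin is
$$2^{(r+r')/2+1}\le2^r+2^{r'} .$$
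Hence the total value in $p$ never exceeds $h$.

*Line 5.* This line finishes only if the opened coin has rank $T$, and then it leaves $a=b=0$. That coin has value $2^T$, so $h\ge2^T$. By (1) we get $h=2^T=T_{i+1}$ and $x=y=0$. The coin accounts for all the value, so $p$ is now empty too.

Conversely, suppose that $T_{i+1}$ copies of `P` can finish in a given configuration. Double exactly in line 2, and iterate line 3 exactly $2^T$ times, following those executions of `P`. In line 4, merge coins of equal rank until one coin of rank $T$ remains. Line 5 then finishes. This proves (i).

For (ii), each loop in line 2 decreases $x$ or $y$. So no body passed to `rep_i` runs forever, and by induction no call does. The loop in line 3 decreases $x$, and the loop in line 4 decreases the number of tokens in $p$. ∎

**Example 1.** Let $T=4$. Merging coins of ranks 1 and 3 puts $(a,b)=(4,4)$, which is changed to $(6,2)$ and then halved into a coin of rank 3. Line 4 permits this merge, but the value drops from 10 to 8. The loss can never be made up, so line 5 will block.

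**Theorem 3.** *Simple coverability, boundedness and termination are Tower-hard for total-transfer NNCT.*

*Proof.* A deterministic Turing machine can be simulated by a deterministic counter machine whose counters are at most exponential in the space used [5]. By the definition of Tower, the following problem is therefore Tower-hard. We are given $n$ in unary and a deterministic counter machine $M$ which, started with zero counters, halts without any counter exceeding $T_n$. The question is whether $M$ accepts.

Represent each counter by two fresh simple places $z$ and $z'$, keeping $z+z'=T_n$. Initialise them by `rep_n{z' += 1}`, and translate the transitions of $M$ as follows.

| Transition | Program |
|---|---|
| increment $z$ | `z' -= 1; z += 1` |
| decrement $z$ | `z -= 1; z' += 1` |
| test $z\ne0$ | `z -= 1; z += 1` |
| test $z=0$ | `rep_n{z' -= 1}; rep_n{z' += 1}` |

By Lemma 4, each program can finish exactly when $M$ can take the transition, it then has the correct effect, and it never runs forever. At the accepting state put `loop{u += 1}`, with $u$ fresh. Let $s_0$ consist of the control token, and let $s_{\rm cov}$ consist of one token in $u$.

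If $M$ accepts, then $s_{\rm cov}$ is coverable, and the net is unbounded and non-terminating. If $M$ rejects, then $u$ is never marked and every run is finite. By König's lemma the net is then bounded.

Each level makes four calls to the level below, so the program has size $O(4^n|M|)$. The reduction is thus elementary. Since Tower is closed under complement, all three claims follow. ∎

*Remark.* Sharing subroutines makes the reduction polynomial, as it is in [9]. For each $1\le i\le n$, keep one copy of `rep_i{go_i += 1; ack_i -= 1}`. It is run by its own control token, from a place `start_i` to a place `done_i`. Replace every call `rep_i{P}`, including those inside these copies, by

```
start_i += 1; loop{ go_i -= 1; P; ack_i += 1 }; done_i -= 1
```

Calls to the same level never overlap, and the shared copy waits while `P` runs. So the caller executes `P` once for each iteration of the shared copy, and Lemma 4 continues to hold. The program now has size $O(n+|M|)$.

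## VI. Related Work

*Nets with nested coloured tokens.* The model and Theorem 1 are due to Kochems and Ong [9]; see also the thesis [7]. We know of no independent proof. We keep their plan for the upper bound, which is an induction over simple places with a Petri net counting truncated complex tokens inside it.

The difference is that their Petri net only covers a configuration near the point where a place becomes large. They must therefore shrink that configuration, bound a covering diameter, and relate the two nets by a bisimulation and a weak simulation [9, Lemma 5, Corollary 1, Theorem 5]. Our capped net runs through that point to the original target, and those steps disappear.

Nothing is lost quantitatively. Reading their super-logarithm as $\log^*$, their bound [9, Theorem 6] is $T_{2d+2\log^*X}$ with $X=48(d+1)dkcR'$, where $R'$ is an admissible value of our $N$. For $c,d,k\ge1$ and $N=R'$ we have $4(c+d+k+1)N\le X$ and $\log^*X\ge3$. So Theorem 2 implies their bound.

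*Rackoff technique.* The induction on the number of finite places is Rackoff's [15]. Kochems and Ong use the version of Bonnet, Finkel and Praveen [2] where we use Lemma 2. Sharper bounds for Petri nets are known [10], but they are not needed here.

*Yardstick constructions.* Building each yardstick from the previous one goes back to Stockmeyer [18], and zero tests by complementary counters to Lipton [13]. Lazić et al. [11] adapted these ideas to nets with data. Line 2 of our program is the classical weak doubling loop [14]. Following a weak computation by a weak inverse is the method of Schnoebelen [17]. Lazić and Schmitz [12] use that method for Tower, with binary trees of computations in branching VASS. Exact loop gadgets also appear in [3], and merging two copies of $2^r$ into $2^{r+1}$ is familiar from population protocols [1].

A coin has the same contents as an array index in [9]. What we add is the merging of arbitrary coins by averaging their ranks. This removes the need to compare indices, and with it the arrays.

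*Asynchronous pushdown systems.* Replacing commutative symbols by the Parikh image of their effects, and representing processes by complex tokens, are ideas of [8], [9], which build on [6]. Appendix A applies them directly to stacks.

## Appendix

### A. Proofs for Section III

*Proof of Proposition 1.* Let $\Lambda$ be the set of *outputs*, that is, of sends and spawns. For a commutative symbol $Z$, let $E(Z)\subseteq\mathbb N^\Lambda$ be the non-empty set of multisets of outputs that can be produced while rewriting $Z$ to the empty stack. This is the Parikh image of a context-free language. From a context-free grammar one can compute, in exponential time, a finite automaton with the same Parikh image [4].

Let $L$ be the greatest stack height in $s_0$ and $s_{\rm cov}$, and put $H=K+2L+2$. A *folded stack* is a word $X_hM_h\cdots X_1M_1$ with $0\le h\le H$ and $M_j\in\mathbb N^\Lambda$. Its *skeleton* is $X_h\cdots X_1$. It has three kinds of move.

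- *Push.* For a rule $X_h\to YZ$ with $h<H$, replace $X_hM_h$ by $Y\,0\,Z\,M_h$.
- *Fold.* For a rule $X_h\to YZ$ with $Z$ commutative, and any $v\in E(Z)$, replace $X_hM_h$ by $Y\,(M_h+v)$.
- *Pop.* For a rule $X_h\xrightarrow{\lambda}\varepsilon$, perform $\lambda$ and all outputs in $M_h$, and delete $X_hM_h$.

Start from $s_0$ with every $M_j=0$. We claim that the ACPS can cover $s_{\rm cov}$ if and only if the folded system can cover it with its skeletons and messages.

The ACPS can imitate any folded run. It keeps the folded symbols on its stacks, and when a pop exposes them it rewrites them away with the chosen outputs. Each real stack then covers its skeleton. This gives one direction.

For the other, fix a covering run of the ACPS. Mark the symbol occurrences in its last configuration that are matched with symbols of $s_{\rm cov}$. Consider an occurrence of $Z$ introduced by a rule $X\to YZ$. Call it *finished* if it is later rewritten all the way to the empty word, *idle* if it never reaches the top, and *open* otherwise. We fold it if it is commutative and one of the following holds:

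- it is finished, in which case $v$ is its actual multiset of outputs;
- it is idle and unmarked, in which case $v$ is arbitrary.

Occurrences that descend from a folded one are disregarded. A folded occurrence that reaches the top is finished, and the steps that finish it contain no receive. We may therefore move those steps earlier, past steps of other processes, until they directly follow the pop that exposes it.

The result is a folded run, provided that skeletons have height at most $H$. Below its top, a skeleton contains at most $K$ non-commutative occurrences, at most $L$ initial ones, at most $L$ marked ones, and otherwise only open ones. There is at most one open occurrence, because nothing beneath it ever reaches the top. So the height is at most $H$. The final skeletons retain their top symbols and all marked symbols, which proves the claim.

It remains to present the folded system as an NNCT. There is a simple place for each output. The place of $!\mu$ holds the messages $\mu$, and the place of $\nu X$ holds spawned processes that have not yet started. A folded stack is a complex token in a place named after its skeleton. It carries $M_j(o)$ tokens of colour $(o,j)$, and $\zeta(o,j)=o$.

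A simple rule starts a spawned process by exchanging its simple token for an empty complex token. A push is a complex rule, and a pop is a transfer rule with $\Delta=\Lambda\times\{h\}$. A fold moves the token through private complex places that follow the automaton for $E(Z)$, injecting $(o,h)$ on reading $o$. A token left in the middle of a fold affects nothing else, so it counts as a process that has not begun the fold.

Finally, add a fresh simple place for each process $\beta$ of $s_{\rm cov}$. Add complex rules that mark this place while discarding a token whose skeleton covers $\beta$. The new target asks for a token in each fresh place and for the messages of $s_{\rm cov}$. The construction is elementary, and its simple places do not depend on $K$. ∎

*Proof of Proposition 2.* Use the simple places as messages. A complex token $m$ in place $p$ becomes a process $X_p\beta$. Here $\beta$ is a word of commutative symbols whose only behaviour is to send $m(\gamma)$ messages $\zeta(\gamma)$ for each colour $\gamma$. For each injected vector $g$, let $E_g$ be a commutative symbol that does this for $g$. One further process $X$ executes the simple rules. Each rule of the net is implemented as follows.

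- *Simple rule.* $X$ receives $I$, sends the simple tokens of $O$, spawns $X_p$ for each complex token that $O$ puts in a place $p$, and becomes $X$ again.
- *Complex rule.* $X_p$ receives $I$, sends $O$, and becomes $X_{p'}E_g$.
- *Transfer rule.* $X_p$ receives $I$, sends $O$, spawns $X_{p'}$, and is popped. This exposes $\beta$, which sends the ejected tokens.

In normal form, such an *application* first pushes $E_g$, if there is one. It then performs its effects $\lambda_j$ by rules $Y_j\to Z_jY_{j+1}$ and $Z_j\xrightarrow{\lambda_j}\varepsilon$, padded with effect-free steps where needed. Every stack has at most two symbols above a word of commutative symbols, so the system is 1-shaped. Start with the process $X$ and the messages of $s_0$, and ask to cover the messages of $s_{\rm cov}$.

The ACPS can clearly imitate every run of the net. Conversely, take a covering run of the ACPS. Drop each application that has not received all its inputs; it has produced nothing. Complete all other applications, including the emptying of $\beta$ after a transfer. Neither change decreases the final multiset of messages.

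Now gather the steps of each application at the moment of its last receive, or of its first step if it has no receive. This only delays receives and advances sends and spawns, so the run remains valid. Every application is now uninterrupted, and we have a covering run of the net. ∎

### B. Proofs for Section IV

*Proof of Lemma 2.* Allow $\omega$ in markings. Put $b_0=N$ and $b_{j+1}=(N+1)b_j^{\,j+1}$. We show that a shortest covering run from a marking with at most $j$ finite places has length $r$ with $N(r+1)\le b_j$. For $j=0$ we have $r=0$.

Take a shortest covering run from a marking with at most $j+1$ finite places. Its markings are distinct, so at most $b_j^{\,j+1}$ of them have all finite places below $b_j$. If these are all its markings, then $r+1\le b_j^{\,j+1}$ and we are done.

Otherwise, within $b_j^{\,j+1}$ steps the run reaches a marking with at least $b_j$ tokens in some finite place. Put $\omega$ there. By induction there is then a covering run of length $h$ with $N(h+1)\le b_j$. Each of its steps takes at most $N$ tokens from that place, and the target needs at most $N$. So the same run is covering without the $\omega$. Hence
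$$N(r+1)\le Nb_j^{\,j+1}+b_j\le b_{j+1}.$$

Finally, $b_j\le(N+1)^{(j+1)!}$ by induction, because $1+(j+1)(j+1)!\le(j+2)!$. ∎

*Proof of Theorem 2.* Put $e=4(c+d+k+1)$ and $f=c+1+2d+2k$, so that $2f+1\le e$. For $B\ge N\ge2$ we have $B+1\le B^2$, and hence
$$D+1\le(c+2)B^{2(d+k)}\le B^f .$$
Using $n!\le2^{n^2}$, we obtain
$$\log_2F(B)\le N\,(D+1)!\le2^{B+B^{2f}}\le2^{B^e}.$$

Let $z_i=B_i^{\,e}+e$. Since $2e\le2^e$,
$$z_{i+1}\le2^{\,e\,2^{B_i^e}}+e\le2^{\,2e\,2^{B_i^e}}\le\exp_2(z_i).$$
Also $z_0=N^e+e\le2^{eN}$. Therefore $B_{d+1}\le z_{d+1}\le\exp_{2d+3}(eN)$, and Proposition 3 with $i=d$ gives the theorem. ∎
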